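\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\vout}{v^{\mathrm{out}}}
\newcommand{\nv}{\nabla^{\mathsf v}}
\newcommand{\nh}{\nabla^{\mathsf h}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title[Ray transform for discontinuous metrics]{Geodesic ray transform for discontinuous metrics with refracting interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

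\begin{document}

\begin{abstract}
We prove that the geodesic ray transform is injective on functions, and on $1$-forms modulo potentials, for Riemannian metrics that jump across strictly convex interfaces and are faster on the inside. The rays obey Snell's law and are totally reflected beyond the critical angle. We assume that they are nontrapping and have no conjugate points, with no further restriction on the dimension, the number of interfaces or the size of the jumps. This extends Mukhometov's theorem to discontinuous media, where earlier results required spherical symmetry or a convex foliation. We also obtain a stability estimate and deformation rigidity for discontinuous wave speeds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns integral geometry in media whose wave speed is discontinuous, as it usually is in seismology and ultrasound imaging. A ray that meets an interface is refracted, or it is totally reflected if it arrives too obliquely. The linearized travel time problem asks whether a function is determined by its integrals over such rays. Theorem~\ref{thm:main} below answers this question affirmatively for a discontinuous counterpart of simple manifolds, and it also covers vector field tomography.

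Let $M$ be a compact connected smooth manifold with boundary, of dimension $n\ge2$. Let $\Sigma\subset\operatorname{int}M$ be a closed two-sided hypersurface, possibly disconnected. Cutting $M$ along $\Sigma$ gives a compact manifold $N$ with
\[
\partial N=\partial M\sqcup\Sigma_+\sqcup\Sigma_-,
\]
where $\Sigma_\pm$ are two copies of $\Sigma$. A smooth Riemannian metric $g$ on $N$ is a piecewise smooth metric on $M$, and we call $(M,\Sigma,g)$ a \emph{layered manifold}. A \emph{ray} is a unit speed curve that is geodesic in $N$ and satisfies Snell's law
\begin{equation}\label{eq:snell}
\ip{\dot\gamma(t-)}{y}=\ip{\dot\gamma(t+)}{y}\qquad\text{for all }y\in T_{\gamma(t)}\Sigma
\end{equation}
when it meets $\Sigma$. Each inner product is taken on the side where the velocity lies. The ray passes to the other side whenever \eqref{eq:snell} allows this, and otherwise it is reflected.

For smooth simple metrics, injectivity of the ray transform is due to Mukhometov and Romanov for functions \cite{Muk77,MR78} and to Anikonov and Romanov for $1$-forms \cite{AR97}. Their energy estimates developed into the Pestov identity \cite{PS88,PSU23}. In dimensions $n\ge3$, simplicity can be replaced by a convex foliation \cite{UV16}. A recent preprint proves injectivity on all smooth nontrapping surfaces with strictly convex boundary \cite{Lens26}.

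Less is known for nonsmooth metrics. The Pestov identity has been extended to simple $C^{1,1}$ metrics \cite{IK23}, and injectivity on $L^p$ is known for simple $C^{5,\alpha}$ metrics \cite{KMS26}. Jumps in the metric are allowed in the work of de Hoop and Ilmavirta \cite{dHI17}, which assumes spherical symmetry and the Herglotz condition. Piecewise smooth speeds have been recovered from travel times extracted from wave data when there is a convex foliation having the interfaces among its leaves \cite{CdHKU21,SUV21}. The full wave field determines the speed without a foliation \cite{CdHKU19}, but this says nothing about the ray transform. To our knowledge, injectivity of the ray transform for discontinuous metrics has been open in the absence of symmetry or such a foliation. Neither is available in general, even for two convex inclusions in a homogeneous background.

The closest results in terms of method concern the broken ray transform, in which rays are reflected but never transmitted. Energy identities were applied to it by Mukhometov \cite{Muk87} and Eskin \cite{Esk04}. One convex obstacle in nonpositive curvature was treated by Ilmavirta and Salo \cite{IS16} and Ilmavirta and Paternain \cite{IP22}, and for twisted geodesics by Jathar, Kar and Railo \cite{JKR24}. Refraction brings two further difficulties: it couples the transport equations in different layers, and it creates singularities at the critical angle in addition to those at grazing.

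\subsection{Main results}

Let $h_\pm$ be the metrics induced by $g$ on $\Sigma_\pm\cong\Sigma$. We call a layered manifold \emph{simple} if
\begin{enumerate}[(i)]
\item as parts of $\partial N$, the hypersurfaces $\partial M$ and $\Sigma_-$ are strictly convex and $\Sigma_+$ is strictly concave;
\item $h_-(y,y)<h_+(y,y)$ for all nonzero $y\in T\Sigma$;
\item every ray reaches $\partial M$ in finite time;
\item the rays have no conjugate points (Definition~\ref{def:conj}).
\end{enumerate}
For $\Sigma=\emptyset$ this is the usual notion of simplicity. For an isotropic medium, (i) and (ii) say that the interfaces are strictly convex in the metrics of both sides and that the speed jumps upwards on entering them. These two conditions are local at the boundary and the interfaces. They form the counterpart of the Herglotz condition there.

Let $\partial_+SM$ be the set of inward pointing unit vectors on $\partial M$. For $z\in SN$, let $\gamma_z$ be the ray starting at $z$ and $\tau(z)$ the time at which it exits through $\partial M$. The \emph{ray transform} of $f\in C^\infty(SN)$ is
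\[
If(z)=\int_0^{\tau(z)}f(\gamma_z(t),\dot\gamma_z(t))\,dt,\qquad z\in\partial_+SM.
\]
The function $f$ may have arbitrary jumps across $\Sigma$.

\begin{theorem}\label{thm:main}
Let $(M,\Sigma,g)$ be a simple layered manifold. Let $f(x,v)=f_0(x)+\alpha_x(v)$, where $f_0$ is a smooth function and $\alpha$ is a smooth $1$-form on $N$. Then $If=0$ if and only if $f_0=0$ and $\alpha=dh$ for some $h\in C^\infty(N)$ that is continuous across $\Sigma$ and vanishes on $\partial M$.
\end{theorem}

Condition (iv) follows from a pointwise inequality saying that the interfaces act as diverging lenses. We then call $\Sigma$ \emph{dispersing} (Definition~\ref{def:disp}).

\begin{theorem}\label{thm:stab}
Let $(M,\Sigma,g)$ satisfy \textup{(i)--(iii)}. Assume that $N$ has nonpositive sectional curvature and that $\Sigma$ is dispersing. Then $(M,\Sigma,g)$ is simple. Moreover, for $f$ as above we have $If\in W^{1,1}(\partial_+SM)$ and
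\[
\|f_0\|_{L^2(N)}^2\le C\,\|f\|_{C^1(SN)}\,\|If\|_{W^{1,1}(\partial_+SM)},
\]
where $C$ depends only on $(M,\Sigma,g)$.
\end{theorem}

\begin{corollary}\label{cor:def}
Let $c_s\in C^\infty(N)$, $s\in[0,1]$, be a smooth family of positive functions equal to $1$ on $\partial M$. Assume that each $(M,\Sigma,c_s^{-2}g)$ is simple. If the exit point and the exit time of the ray starting at each $z\in\partial_+SM$ are independent of $s$, then $c_s=c_0$ for all $s$.
\end{corollary}

Appendix~\ref{app:ex} gives examples with arbitrarily many inclusions and no convex foliation adapted to them. We do not treat trapped rays, tensors of order two and higher, or the recovery of unknown interfaces.

The proof of Theorem~\ref{thm:main} has three parts.
\begin{enumerate}[(1)]
\item We show that the solution of the transport equation is locally a continuous root of a monic polynomial with smooth coefficients. A theorem of Parusi\'nski and Rainer \cite{PR18} then places it in $W^{1,1}$. In contrast with the regularity arguments of \cite{IS16,IP22,JKR24}, this allows any number of nearly tangential contacts and does not use $If=0$.
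\item Since $W^{1,1}$ is too weak for the usual $L^2$ computation, we prove the quadratic part of the Pestov identity on each ray separately. This is the classical Jacobi transformation of the index form. The remaining expression is linear in the gradient of the solution.
\item We integrate that expression over all rays. As in \cite{IS16,IP22,JKR24}, we split the boundary values of the solution into even and odd parts under reflection. Here the odd part does not vanish, but it is supported below the critical angle, and its two contributions cancel.
\end{enumerate}

\section{Preliminaries}

Conditions (i)--(iii) are assumed throughout, and all functions are real valued.

\subsection{Basic notation}

Let $\nu$ be the inward unit normal of $\partial N$, and let $\sff(y,y)=\ip{\nabla_yy}{\nu}$ be its second fundamental form. Thus $\sff$ is positive definite on $\partial M$ and $\Sigma_-$ and negative definite on $\Sigma_+$. We embed $N$ in a closed manifold of the same dimension and extend $g$ smoothly. We write $\varphi_t$ for the geodesic flow of the extension. Let $r$ be a defining function for $\partial N$ that is positive in $\operatorname{int}N$, regarded also as a function on the sphere bundle. We set
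\[
\partial_\pm SN=\{(x,v)\in SN\,;\,x\in\partial N,\ \pm\ip{v}{\nu}\ge0\},
\]
and $\partial_\pm SM$ denotes the part lying over $\partial M$.

For $q=(x,p)\in T^*\Sigma$, let $|p|_\pm$ be the norms dual to $h_\pm$, and let $B_\pm=\{q\,;\,|p|_\pm<1\}$. By (ii),
\begin{equation}\label{eq:balls}
\overline{B_-}\subset B_+.
\end{equation}
For $q\in\overline{B_\pm}$ we put $\sigma_\pm=(1-|p|_\pm^2)^{1/2}$ and define unit vectors on $\Sigma_\pm$ by
\[
\vin_\pm(q)=p^\sharp+\sigma_\pm\nu,\qquad \vout_\pm(q)=p^\sharp-\sigma_\pm\nu,
\]
where $\sharp$ is taken with respect to $h_\pm$. These vectors point into and out of $N$, respectively. Conversely, a unit vector $z=(x,v)$ on $\Sigma_\pm$ determines $q(z)=(x,\ip{v}{\cdot}|_{T_x\Sigma})$.

\subsection{Analysis on the sphere bundle}

Let $X$ be the geodesic vector field. Let $\nv u$ and $\nh u$ be the vertical and horizontal gradients of a function $u$ on $SN$, both taken orthogonal to $v$. If a curve $(x_s,v_s)$ in $SN$ has $\partial_sx_s=Y\perp v$ and $D_sv_s=Y'$, then
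\begin{equation}\label{eq:du}
\partial_su(x_s,v_s)=\ip{\nh u}{Y}+\ip{\nv u}{Y'}.
\end{equation}
We use the commutator formula \cite[Lemma 2.1]{PSU15}
\begin{equation}\label{eq:comm}
[X,\nv]=-\nh.
\end{equation}
Let $u\in W^{1,1}(S_xN)$, let $\xi$ be a covector at $x$, and let $\omega$ be a $2$-form at $x$. The divergence theorem on the sphere gives
\begin{equation}\label{eq:sphere}
\int_{S_xN}\xi(\nv u)=(n-1)\int_{S_xN}\xi(v)\,u,\qquad \int_{S_xN}\omega(\nv u,v)=0.
\end{equation}
Integrals over $SN$ are taken with the Liouville measure. We write $d\mu$ for $|\ip v\nu|$ times the induced measure on $\partial SN$, and $dq$ for the symplectic volume on $T^*\Sigma$.

\subsection{Refracted rays}

A ray follows the geodesic flow until it reaches $\partial_-SN$. Over $\partial M$ it stops. Over $\Sigma$ its velocity changes according to
\begin{equation}\label{eq:rule}
\begin{aligned}
\vout_+(q)&\mapsto\vin_-(q),&&q\in\overline{B_-}&&\text{(downward crossing)},\\
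\vout_-(q)&\mapsto\vin_+(q),&&q\in\overline{B_-}&&\text{(upward crossing)},\\
\vout_+(q)&\mapsto\vin_+(q),&&q\in\overline{B_+}\setminus\overline{B_-}&&\text{(reflection)}.
\end{aligned}
\end{equation}
Each application of \eqref{eq:rule} is called a \emph{contact}, and so is the final arrival at $\partial M$.

There are two degenerate cases. If $q\in\partial B_+$, the contact is \emph{grazing}. The velocity is unchanged, and the geodesic continues into $\operatorname{int}N$ by concavity. If $q\in\partial B_-$, the contact is \emph{critical}. Then $\vin_-(q)=\vout_-(q)$, so a downward crossing is followed at once by an upward one. This counts as two contacts and has the effect of a reflection.

A maximal ray of positive length with no grazing or critical contact is called \emph{regular}. It meets $\partial N$ only transversally. Nearby rays are regular, have the same sequence of contacts, and depend smoothly on their initial data.

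The reversal of a ray is a ray. By concavity and compactness, there is a uniform positive lower bound on the time between leaving $\Sigma_+$ and the next contact. The same holds between leaving $\Sigma_-$ and a contact on $\Sigma_+$. Hence a ray of length $T$ has at most $C(1+T)$ contacts.

\begin{lemma}[Santal\'o formulas]\label{lem:santalo}
The ray $\gamma_z$ is regular for almost every $z\in\partial_+SM$. For $F\in L^1(SN)$ and $G\in L^1(B_-)$,
\[
\int_{\partial_+SM}\int_0^{\tau(z)}F(\gamma_z,\dot\gamma_z)\,dt\,d\mu=\int_{SN}F,
\qquad
\int_{\partial_+SM}\sum_jG(q_j)\,d\mu=\int_{B_-}G\,dq,
\]
where $q_j$ runs over the downward crossings of $\gamma_z$. The second formula also holds for the upward crossings.
\end{lemma}

\begin{proof}
The vectors tangent to $\partial N$ form a manifold of dimension $2n-3$, so their flow-out is a null set in $SN$. Off this set the usual Santal\'o formula holds in $N$, and the map from an inward vector to its first contact preserves $d\mu$. Each of the maps $\vin_\pm,\vout_\pm$ pulls $d\mu$ back to $dq$, which does not depend on the metric. So \eqref{eq:rule} also preserves $d\mu$. Grazing and critical contacts form a null set, and this proves the first claim.

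By (iii) and reversibility, almost every inward vector on $\partial N$ lies on exactly one regular ray. The successive images of $\partial_+SM$ under the two measure preserving maps therefore partition $\partial_+SN$ up to a null set. Summing over this partition gives both formulas.
\end{proof}

\begin{definition}\label{def:disp}
Let $\sff_\pm$ be the second fundamental forms of $\Sigma_\pm$. Let $D=\nabla^{h_+}-\nabla^{h_-}$ be the difference tensor of the two Levi-Civita connections on $\Sigma$. We call $\Sigma$ \emph{dispersing} if
\begin{equation}\label{eq:disp}
-\sigma_+\sff_+(y,y)-\sigma_-\sff_-(y,y)>|p(D(y,y))|
\end{equation}
for all $(x,p)\in\overline{B_-}$ and all nonzero $y\in T_x\Sigma$.
\end{definition}

\subsection{Roots of polynomials with smooth coefficients}

We need two facts from singularity theory \cite[Chapter IV, \S2]{GG73}. Let $\Phi(z,t)$ be smooth near $(z_0,t_0)$, and suppose that $t\mapsto\Phi(z_0,t)$ has a zero of finite order $k\ge1$ at $t_0$. Near $(z_0,t_0)$ the following hold.
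\begin{itemize}
\item (Malgrange preparation.) $\Phi$ is a nonvanishing smooth function times a monic polynomial in $t$ whose coefficients are smooth in $z$.
\item (Mather division.) Every smooth function is a smooth multiple of $\Phi$ plus a polynomial in $t$ of degree less than $k$ whose coefficients are smooth in $z$.
\end{itemize}
We also need the following case of \cite[Theorem 2]{PR18}.

\begin{theorem}[Parusi\'nski--Rainer]\label{thm:PR}
Let $V\Subset U\subset\R^m$ be open sets, and let $Q(z,T)$ be a monic polynomial in $T$ with coefficients in $C^\infty(U)$. If $w$ is continuous on $V$ and $Q(z,w(z))=0$ on $V$, then $w\in W^{1,1}(V)$.
\end{theorem}

\begin{definition}
Let $A$ be any subset of a smooth manifold and let $z_0\in A$. A function $w\colon A\to\R$ is \emph{tame at $z_0$} if it is continuous at $z_0$ and there is a monic polynomial $Q(z,T)$, with coefficients smooth near $z_0$, such that $Q(z,w(z))=0$ for all $z\in A$ near $z_0$. A map into a manifold is tame at $z_0$ if it is continuous at $z_0$ and its components in some chart are tame at $z_0$.
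\end{definition}

Smooth functions and maps are tame.

\begin{lemma}\label{lem:tame}
Tame functions have the following properties.
\begin{enumerate}[(a)]
\item If $F\colon A\to A'$ is tame at $z_0$ and $w\colon A'\to\R$ is tame at $F(z_0)$, then $w\circ F$ is tame at $z_0$.
\item If $A=A_1\cup A_2$, $z_0\in A_1\cap A_2$, and both $w|_{A_1}$ and $w|_{A_2}$ are tame at $z_0$, then so is $w$.
\item Let $\Phi$ be as above. If $w$ is continuous at $z_0$, $w(z_0)=t_0$ and $\Phi(z,w(z))=0$ on $A$ near $z_0$, then $w$ is tame at $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), multiply the two polynomials. Part (c) follows from the preparation theorem.

For (a), consider the ring of germs at $z_0$ of all functions on $A$, and its subring $\mathcal E$ of restrictions of smooth functions. A function is tame exactly when it is continuous at $z_0$ and integral over $\mathcal E$. Let $F_1,\dots,F_k$ be the components of $F$, with monic polynomials $Q_i(z,y_i)$.

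Suppose first that $w$ is smooth. Divide $w(y)$ by $Q_1$ in the variable $y_1$, then divide the coefficients of the remainder by $Q_2$ in the variable $y_2$, and so on. Near $(z_0,F(z_0))$ we obtain
\[
w(y)=\sum_{i=1}^kS_i(z,y)\,Q_i(z,y_i)+R(z,y),
\]
where $R$ is a polynomial in $y$ with coefficients smooth in $z$. By continuity we may substitute $y=F(z)$. This shows that $w\circ F\in\mathcal E[F_1,\dots,F_k]$, so $w\circ F$ is integral over $\mathcal E$.

In general, $w\circ F$ satisfies a monic equation whose coefficients are smooth functions of $F$. These are integral over $\mathcal E$ by the first case. By transitivity of integral dependence, so is $w\circ F$.
\end{proof}

By (a), tameness of a map does not depend on the chart, and smooth functions of several tame functions are tame.

\section{Transport equation for the refracted rays}

\subsection{The ray transform and the transport equation}

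For $f\in C^\infty(SN)$, define
\begin{equation}\label{eq:u}
u(z)=\int_0^{\tau(z)}f(\gamma_z(t),\dot\gamma_z(t))\,dt,\qquad z\in SN.
\end{equation}
Then $Xu=-f$ along the geodesics of $N$, $u=0$ on $\partial_-SM$, and $u=If$ on $\partial_+SM$. On $B_+$ we define
\[
u^\dn=u\circ\vout_+,\qquad u^\up=u\circ\vin_+.
\]
Since $u$ does not change at a contact, it satisfies the transmission conditions
\begin{equation}\label{eq:trans}
u\circ\vin_-=u^\dn\ \text{ and }\ u\circ\vout_-=u^\up\ \text{ on }\overline{B_-},
\qquad u^\dn=u^\up\ \text{ on }B_+\setminus B_-.
\end{equation}
The difference $u^\dn-u^\up$ is twice the odd part of $u$ under reflection in $\Sigma_+$. It is supported in $\overline{B_-}$.

The function $u$ is smooth, up to the boundary of $SN$, near every velocity vector of a regular ray. In general its gradient is unbounded near grazing and critical rays.

\subsection{Jacobi fields for refracted rays}

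Let $\gamma\colon[0,\tau]\to N$ be a regular ray. Let $t_1<\dots<t_k$ be the times of its contacts with $\Sigma$, and let $q_j=(x_j,p_j)$ be the corresponding covectors. We set $\varepsilon_j=1$ for a downward crossing, $\varepsilon_j=-1$ for an upward crossing and $\varepsilon_j=0$ for a reflection. Let $P_j^\pm$ be the projection onto $T_{x_j}\Sigma$ along $\dot\gamma(t_j\pm)$. It restricts to an isomorphism on $\dot\gamma(t_j\pm)^\perp$.

A vector field $Y$ along $\gamma$, smooth between contacts, is called \emph{matched} if
\[
P_j^-Y(t_j-)=P_j^+Y(t_j+)=:y_j\qquad\text{for all }j.
\]
Primes denote covariant derivatives along $\gamma$.

Consider smooth families of rays $\gamma_s$ with $\gamma_0=\gamma$ that arrive at the point $\gamma(\tau)$ at time $\tau$. We call their variation fields $Y=\partial_s\gamma_s|_{s=0}$ \emph{terminal Jacobi fields}. They extend continuously to $t=0$. The velocity of the $j$th contact point is
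\begin{equation}\label{eq:yj}
y_j=Y(t_j\pm)+(\partial_st_j)\,\dot\gamma(t_j\pm)\in T_{x_j}\Sigma,
\end{equation}
so $Y$ is matched. It depends linearly on $e=Y'(\tau)\in\dot\gamma(\tau)^\perp$, and we write $Y(t)=J(t)e$.

\begin{definition}\label{def:conj}
The rays have \emph{no conjugate points} if, for every regular ray, $J(t)$ is injective for all $t\in[0,\tau)$. At contact times this refers to the one-sided limits.
\end{definition}

No condition is imposed on grazing or critical rays, and no uniformity is required near them.

Let $f=f_0+\alpha$. We write $[f_0]$ and $[\alpha]$ for the pullbacks to $\Sigma_+$ minus the pullbacks to $\Sigma_-$. For a matched field $Y$ normal to $\gamma$, define
\begin{equation}\label{eq:ell}
\ell_t(Y)=\int_t^\tau\big(df_0(Y)+d\alpha(Y,\dot\gamma)\big)\,dt'
+\sum_{t_j>t}\varepsilon_j\big([f_0]\,p_j+[\alpha]\big)(y_j).
\end{equation}

\begin{lemma}\label{lem:var}
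Terminal Jacobi fields are normal to $\gamma$, and any two of them satisfy $\ip{Y_1}{Y_2'}=\ip{Y_1'}{Y_2}$. If $t\in(0,\tau)$ is not a contact time, then
\begin{equation}\label{eq:var}
\partial_s\big|_{s=0}\int_t^\tau f(\gamma_s,\dot\gamma_s)\,dt'=\ell_t(Y)-\alpha(Y(t)).
\end{equation}
\end{lemma}

\begin{proof}
We apply the first variation formula for the homogeneous Lagrangian $f_0|\dot x|+\alpha(\dot x)$ on each geodesic piece. The momentum is $f_0\ip{\dot\gamma}{\cdot}+\alpha$. By \eqref{eq:snell}, its restriction to $T_{x_j}\Sigma$ before the $j$th contact minus its restriction after that contact is $\varepsilon_j([f_0]p_j+[\alpha])$. Hence the left-hand side of \eqref{eq:var} equals the expression \eqref{eq:ell} minus
\[
\int_t^\tau(Xf_0)\ip{\dot\gamma}{Y}\,dt'+\big(f_0\ip{\dot\gamma}{Y}+\alpha(Y)\big)(t).
\]
For $f=1$ the left-hand side vanishes, so $\ip{\dot\gamma}{Y}=0$. This proves normality and \eqref{eq:var}.

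In a two-parameter family, normality gives $\ip{\partial_{s_1}\gamma_s}{\dot\gamma_s}=0$ for all small $s$. Differentiating in $s_2$ yields $\ip{Y_1}{Y_2'}=-\ip{D_{s_2}\partial_{s_1}\gamma_s}{\dot\gamma}$, which is symmetric in the two indices.
\end{proof}

\subsection{Regularity of solutions to the transport equation}

The next result uses neither (iv) nor any assumption on $If$.

\begin{proposition}\label{prop:reg}
For every $f\in C^\infty(SN)$, the function $u$ in \eqref{eq:u} is tame at every point of $SN$. Consequently $u$ is continuous, and
\[
u\in W^{1,1}(SN),\qquad u^\dn,u^\up\in W^{1,1}_{\mathrm{loc}}(B_+),\qquad If\in W^{1,1}(\partial_+SM).
\]
\end{proposition}

\begin{proof}
Extend $f$ smoothly and put $G(z,t)=\int_0^tf(\varphi_{t'}z)\,dt'$, which is a smooth function. Fix $z_0\in SN$. We argue by induction on the number of contacts of $\gamma_{z_0}$, including a possible contact at time zero. This number is finite by (iii).

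Let $\theta(z)$ be the first time $t\ge0$ with $\varphi_tz\in\partial_-SN$, and let $e(z)=\varphi_{\theta(z)}z$. Put $t_0=\theta(z_0)$ and $z_1=e(z_0)$. By (i), the function $t\mapsto r(\varphi_tz_0)$ has a zero of order one or two at $t_0$. Choose $\delta>0$ so small that it has no zero in $(t_0,t_0+\delta]$, and let
\[
A=\{z\in SN\,;\,\theta(z)\le t_0+\delta\}.
\]
The set $\partial_-SN$ is closed, and $t_0$ is the only time in $[0,t_0+\delta]$ at which $\varphi_tz_0$ belongs to it. So $\theta|_A$ is continuous at $z_0$. Since $r(\varphi_{\theta(z)}z)=0$, Lemma~\ref{lem:tame}(c) shows that $\theta|_A$ is tame at $z_0$. Hence $e|_A$ is tame at $z_0$ as well.

\emph{The case where $z_1$ is not tangent to $\Sigma_+$.}
Now $z_1$ is transversal to $\partial N$ or tangent to a strictly convex component, so $r(\varphi_{t_0+\delta}z_0)<0$. Therefore $A$ is a neighborhood of $z_0$ in $SN$. On it,
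\[
u(z)=G(z,\theta(z))+u(e(z)).
\]
By Lemma~\ref{lem:tame}(a), it suffices to show that the restriction of $u$ to $\partial_-SN$ is tame at $z_1$. There are three possibilities.

Over $\partial M$ this restriction is zero. This includes the base case of the induction.

Over $\Sigma_-$ it equals $u\circ\vin_+\circ q$. The map $\vin_+\circ q$ is smooth there by \eqref{eq:balls}. The ray starting at $\vin_+(q(z_1))$ has fewer contacts than $\gamma_{z_0}$, so the induction hypothesis applies.

Over $\Sigma_+$ it equals $u^\dn\circ q$ near $z_1$, and $q_1=q(z_1)$ lies in $B_+$. By \eqref{eq:trans},
\[
u^\dn=u\circ\vin_+\ \text{ on }B_+\setminus B_-,\qquad u^\dn=u\circ\vin_-\ \text{ on }\overline{B_-}.
\]
These two sets are closed in $B_+$ and cover it. The map $\vin_+$ is smooth on $B_+$. The map $\vin_-$ is tame at each point of $\overline{B_-}$, because $\sigma_-$ is continuous and $\sigma_-^2$ is smooth. For each of the two sets that contains $q_1$, the corresponding vector $\vin_\pm(q_1)$ is a later velocity of $\gamma_{z_0}$, with fewer remaining contacts. By induction and Lemma~\ref{lem:tame}(a), the restriction of $u^\dn$ to that set is tame at $q_1$. Hence $u^\dn$ is tame at $q_1$, where we use Lemma~\ref{lem:tame}(b) if $q_1\in\partial B_-$.

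\emph{The case where $z_1$ is tangent to $\Sigma_+$.}
By concavity, we may take $\delta$ so small that $t\mapsto r(\varphi_tz)$ is strictly convex on $[0,2\delta]$ for all $z$ near $z_1$. The vector $z_2=\varphi_{t_0+\delta}z_0$ is interior and has fewer remaining contacts, so $u$ is tame at $z_2$. On $A'=(SN\setminus A)\cup\{z_0\}$ we have
\[
u(z)=G(z,t_0+\delta)+u(\varphi_{t_0+\delta}z).
\]
Thus $u|_{A'}$ is tame at $z_0$.

If $z\in A$ is close to $z_0$, then $q(e(z))$ is close to $\partial B_+$. By \eqref{eq:balls} the ray is reflected, and its new velocity is $\rho e(z)$, where $\rho(x,v)=(x,v-2\ip v\nu\nu)$. By the convexity of $r$ along the reflected geodesic, there is no further contact for a time $2\delta$. Writing $\eta(z)=t_0+\delta-\theta(z)$, we obtain
\[
u(z)=G(z,\theta(z))+G(\rho e(z),\eta(z))+u\big(\varphi_{\eta(z)}\rho e(z)\big).
\]
The map $z\mapsto\varphi_{\eta(z)}\rho e(z)$ is tame at $z_0$ and sends $z_0$ to $z_2$. So $u|_A$ is tame at $z_0$, and Lemma~\ref{lem:tame}(b) completes the induction.

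Since $u$ is tame at every point, it is continuous. We now apply Theorem~\ref{thm:PR} in charts, with $V$ a small ball, or an open half-ball at a boundary point. By compactness, $u\in W^{1,1}(SN)$. The functions $u^\dn$, $u^\up$ and $If$ are compositions of $u$ with smooth maps. They are therefore tame everywhere, and the same argument applies to them.
\end{proof}

Taking $f=1$ shows that $\tau$ is continuous. In particular, the lengths of the rays and their numbers of contacts are uniformly bounded.

\section{Uniqueness for scalar functions and \texorpdfstring{$1$}{1}-forms}

In this section $f=f_0+\alpha$, and $u$ is given by \eqref{eq:u}.

\subsection{A Pestov identity with interface terms}

Along a regular ray $\gamma$ we consider the normal field
\[
Z(t)=\nv u(\gamma(t),\dot\gamma(t)).
\]
For a function on $B_+$, we write $\partial_p$ for its derivative in the fiber variable, which is a vector tangent to $\Sigma$.

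\begin{lemma}\label{lem:match}
The field $Z$ is matched. At a downward crossing $y_j=\partial_pu^\dn(q_j)$, and at an upward crossing $y_j=\partial_pu^\up(q_j)$.
\end{lemma}

\begin{proof}
Let $v(q)$ be one of the vectors $\vin_\pm(q),\vout_\pm(q)$, and let $P$ be the projection onto $T\Sigma$ along it. A variation $\delta p$ produces a variation $\delta v\perp v$ satisfying $\ip{\delta v}{y}=\delta p(y)$ for $y\in T\Sigma$. Therefore
\[
\delta u=\ip{\nv u}{\delta v}=\ip{P\nv u}{\delta v}=\delta p(P\nv u),
\]
that is, $P\nv u=\partial_p(u\circ v)$. By \eqref{eq:trans}, the functions $u\circ v$ for the velocities before and after the contact agree near $q_j$.
\end{proof}

\begin{lemma}\label{lem:ray}
Assume \textup{(iv)}. Along a regular ray, $Z(t)=J(t)b(t)$ with $b$ continuous and piecewise smooth on $[0,\tau]$. Let $Y_\gamma=J\,b(0)$ be the terminal Jacobi field with $Y_\gamma(0)=Z(0)$. Then
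\begin{equation}\label{eq:ray}
\ell_0(Z)=\ell_0(Y_\gamma)-\int_0^\tau|Jb'|^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By (iv), $b=J^{-1}Z$ is defined for $t<\tau$. It is continuous at the contacts because $Z$ and the terminal Jacobi fields are matched. Since $u=0$ on $\partial_-SM$, we have $Z(\tau)=0$. Also $J(\tau)=0$ and $J'(\tau)$ is the identity. So $b$ is smooth up to $t=\tau$.

From \eqref{eq:comm} and $Xu=-f$ we get $Z'=-\nv f-\nh u$. Let $Y=Je$ be the variation field of a family $\gamma_s$. We differentiate
\[
u(\gamma_s(t),\dot\gamma_s(t))=\int_t^\tau f(\gamma_s,\dot\gamma_s)\,dt'
\]
in $s$, using \eqref{eq:du} and \eqref{eq:var}. Since $\ip{\nv f}{Y}=\alpha(Y)$, the result is
\[
\ip{Z}{Y'}-\ip{Z'}{Y}=\ell_t(Y).
\]
By the symmetry in Lemma~\ref{lem:var}, the left-hand side equals $-\ip{Jb'}{Je}$. Thus the linear functional $W(t)e=\ell_t(Je)$ satisfies
\[
W(t)b'(t)=-|J(t)b'(t)|^2.
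\]

The derivative and the jumps of $W$ can be read off from \eqref{eq:ell}. Between contacts,
\[
\frac{d}{dt}(Wb)=-|Jb'|^2-df_0(Z)-d\alpha(Z,\dot\gamma).
\]
At $t_j$, the function $Wb$ decreases by the $j$th interface term of $\ell_0(Z)$. Integrating over $[0,\tau]$ and using $W(\tau)=0$ gives
\[
-W(0)b(0)=-\int_0^\tau|Jb'|^2\,dt-\ell_0(Z).
\]
As $W(0)b(0)=\ell_0(Y_\gamma)$, this is \eqref{eq:ray}.
\end{proof}

\begin{lemma}\label{lem:int}
The function $z\mapsto\ell_0(Z)$, evaluated along $\gamma_z$, is $\mu$-integrable, and
\[
\int_{\partial_+SM}\ell_0(Z)\,d\mu=(n-1)\Big(\|f_0\|_{L^2(SN)}^2-\int_{\partial_+SM}f_0\,If\,d\mu\Big).
\]
\end{lemma}

\begin{proof}
Put $w=u^\dn-u^\up$. By Proposition~\ref{prop:reg}, $\nv u\in L^1(SN)$, and both $\partial_pu^\dn$ and $\partial_pu^\up$ belong to $L^1(B_-)$. These weak derivatives agree with the classical ones along regular rays, hence almost everywhere. Lemmas~\ref{lem:santalo} and~\ref{lem:match} therefore give integrability and
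\[
\int\ell_0(Z)\,d\mu=\int_{SN}\big(df_0(\nv u)+d\alpha(\nv u,v)\big)
+\int_{B_-}\big([f_0]\,p+[\alpha]\big)(\partial_pw)\,dq.
\]
We integrate by parts in the fibers. For the first integral we use \eqref{eq:sphere}. For the second, note that $w\in W^{1,1}_{\mathrm{loc}}(B_+)$ is supported in the compact set $\overline{B_-}$, so no boundary term appears at the critical angle. The divergence of $p\mapsto[f_0]p+[\alpha]$ is $(n-1)[f_0]$. Hence
\begin{equation}\label{eq:int1}
\int\ell_0(Z)\,d\mu=(n-1)\Big(\int_{SN}u\,Xf_0-\int_{B_-}[f_0]\,w\,dq\Big).
\end{equation}

On a regular ray $\gamma_z$, integration by parts in $t$ gives
\[
\int_0^\tau u\,Xf_0\,dt=\int_0^\tau ff_0\,dt-(f_0\,If)(z)
+\sum_{\varepsilon_j=1}\big([f_0]u^\dn\big)(q_j)-\sum_{\varepsilon_j=-1}\big([f_0]u^\up\big)(q_j).
\]
We integrate this identity with Lemma~\ref{lem:santalo}. Since $\alpha(v)f_0$ is odd in $v$,
\begin{equation}\label{eq:int2}
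\int_{SN}u\,Xf_0=\|f_0\|_{L^2(SN)}^2-\int_{\partial_+SM}f_0\,If\,d\mu+\int_{B_-}[f_0]\,w\,dq.
\end{equation}
When \eqref{eq:int2} is inserted into \eqref{eq:int1}, the two interface terms cancel.
\end{proof}

Lemmas~\ref{lem:ray} and~\ref{lem:int} together give the following identity.

\begin{proposition}[Pestov identity]\label{prop:pestov}
On a simple layered manifold,
\begin{equation}\label{eq:pestov}
(n-1)\|f_0\|_{L^2(SN)}^2
=\int_{\partial_+SM}\Big(\ell_0(Y_\gamma)+(n-1)f_0\,If-\int_0^\tau|Jb'|^2\,dt\Big)\,d\mu.
\end{equation}
The integrand is $\mu$-integrable. Along $\gamma=\gamma_z$, the field $Y_\gamma$ is the terminal Jacobi field with $Y_\gamma(0)=\nv If(z)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $If=0$. Then $Y_\gamma=0$ and $b(0)=0$ on every regular ray, and \eqref{eq:pestov} becomes
\[
(n-1)\|f_0\|_{L^2(SN)}^2+\int_{\partial_+SM}\int_0^\tau|Jb'|^2\,dt\,d\mu=0.
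\]
Thus $f_0=0$, and $b'=0$ on almost every ray. Since $b$ is continuous and $b(0)=0$, we get $Z=0$ on almost every ray. By Lemma~\ref{lem:santalo}, $\nv u=0$ almost everywhere.

The function $u$ is continuous and belongs to $W^{1,1}$, and the fibers of $SN$ are connected. Hence $u(x,v)=-h(x)$ for a continuous function $h$ on $N$. The equation $Xu=-\alpha$ says that the increment of $h$ along each geodesic segment in $\operatorname{int}N$ is the integral of $\alpha$. So $h$ is smooth in the interior and $dh=\alpha$. As $\alpha$ is smooth up to $\partial N$, so is $h$. By \eqref{eq:trans}, $h$ has the same values on $\Sigma_+$ and $\Sigma_-$. It vanishes on $\partial M$ because $u=0$ on $\partial_-SM$.

Conversely, for such a function $h$, the integral of $dh$ along a ray telescopes to the difference of two boundary values. Thus $I(dh)=0$. \qed

\subsection{Proof of Theorem \ref{thm:stab}}

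Lemma~\ref{lem:disp} below shows that (iv) holds. It also shows that every terminal Jacobi field satisfies
\[
\sup_t|Y(t)|+\sum_{\varepsilon_j\ne0}|y_j|\le C|Y(0)|.
\]
The lengths of the rays are bounded, so \eqref{eq:ell} gives
\[
|\ell_0(Y_\gamma)|\le C\|f\|_{C^1(SN)}\,|\nv If(z)|.
\]
We insert this into \eqref{eq:pestov} and discard the last term, which has a favorable sign. The stated estimate follows, and its right-hand side is finite by Proposition~\ref{prop:reg}. \qed

\subsection{Proof of Corollary \ref{cor:def}}

Write $g_s=c_s^{-2}g$. Fix $s$, and let $z\in\partial_+SM$ define a regular $g_s$-ray. For $s'$ near $s$, the $g_{s'}$-rays starting at $z$ are regular and depend smoothly on $s'$. By assumption they have the same endpoints, and their $g_{s'}$-lengths are equal.

We differentiate the length at $s'=s$. The variation of the curve contributes nothing, because the curve is geodesic between contacts and satisfies \eqref{eq:snell} at them. The variation of the metric contributes the integral of $-\partial_s\log c_s$ along the ray. So the $g_s$-ray transform of $\partial_s\log c_s$ vanishes on regular rays. By Lemma~\ref{lem:santalo} and continuity, it vanishes everywhere. Theorem~\ref{thm:main} now gives $\partial_sc_s=0$. \qed

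\appendix

\section{Geometry of dispersing interfaces}

\subsection{Growth of Jacobi fields}

The next lemma adapts the monotonicity argument for dispersing billiards \cite{Sin70}. Refraction by circular scatterers was studied from this point of view by Baldwin \cite{Bal88}.

\begin{lemma}\label{lem:disp}
Assume that $N$ has nonpositive sectional curvature and that $\Sigma$ is dispersing. Then \textup{(iv)} holds. Moreover, there is a constant $C$ such that every terminal Jacobi field along a regular ray satisfies
\[
\sup_t|Y(t)|+\sum_{\varepsilon_j\ne0}|y_j|\le C|Y(0)|.
\]
\end{lemma}

\begin{proof}
Put $m(t)=-\ip{Y}{Y'}$, so that $m(\tau)=0$. Between contacts, the Jacobi equation gives $m'\le-|Y'|^2$.

To compute the jump of $m$ at $t_j$, let $x(s)\in\Sigma$ be the $j$th contact point of $\gamma_s$. Let $v(s)$ be the velocity just before or just after this contact. By \eqref{eq:yj}, and since $Y'\perp\dot\gamma$,
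\[
\partial_s\ip{v}{\partial_sx}=\ip{Y}{Y'}+\ip{v}{D_s\partial_sx}
\]
at $s=0$. By \eqref{eq:snell}, the left-hand side is the same before and after the contact. On $\Sigma_\pm$ we have
\[
D_s\partial_sx=\nabla^{h_\pm}_{\partial_sx}\partial_sx+\sff_\pm(y_j,y_j)\,\nu.
\]
Inserting the velocities from \eqref{eq:rule}, we find
\[
m(t_j-)-m(t_j+)=
\begin{cases}
-2\sigma_+\sff_+(y_j,y_j),&\varepsilon_j=0,\\
-\sigma_+\sff_+(y_j,y_j)-\sigma_-\sff_-(y_j,y_j)+\varepsilon_j\,p_j(D(y_j,y_j)),&\varepsilon_j\ne0.
\end{cases}
\]
The first expression is nonnegative by (i). By \eqref{eq:disp} and compactness, the second is at least $\kappa|y_j|^2$ for a uniform $\kappa>0$. Thus $m$ is nonnegative and nonincreasing. If $Y'(\tau)\ne0$, then $m(t)>0$ for all $t<\tau$, and so $Y(t)\ne0$. This proves (iv).

Since $(|Y|^2)'=-2m$, the norm $|Y|$ does not increase between contacts. This settles the estimate when $k=0$. Otherwise $t_1$ is at least the distance $d_0>0$ from $\partial M$ to $\Sigma$, and
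\[
\kappa\sum_{\varepsilon_j\ne0}|y_j|^2\le m(t_1-)\le\frac1{t_1}\int_0^{t_1}m\,dt\le\frac{|Y(0)|^2}{2d_0}.
\]
Finally, $|Y(t_j\pm)|^2=|y_j|^2-p_j(y_j)^2$, where $|y_j|$ is measured on the corresponding side. So $|Y|$ is unchanged at a reflection, and it is at most $C|y_j|$ after a crossing. The number of contacts is bounded, and the estimate follows.
\end{proof}

\subsection{Examples}\label{app:ex}

Let $M\subset\R^n$ and $O_1,\dots,O_k\subset\operatorname{int}M$ be smooth convex bodies with positively curved, pairwise disjoint boundaries. Let $\Sigma=\bigcup_j\partial O_j$ and $g=c^{-2}|dx|^2$. We take $c$ constant in each layer, and larger just inside each $\partial O_j$ than just outside.

Then (i) and (ii) hold, $N$ is flat, and $D=0$. In terms of the Euclidean norm $|p|_e$ and the Euclidean second fundamental form $\sff_e>0$, the left-hand side of \eqref{eq:disp} is
\[
\Big(\sqrt{c_+^{-2}-|p|_e^2}-\sqrt{c_-^{-2}-|p|_e^2}\Big)\,\sff_e(y,y)>0.
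\]
So $\Sigma$ is dispersing, and Theorems~\ref{thm:main} and~\ref{thm:stab} apply whenever (iii) holds. We verify (iii) in two cases.

\emph{Nested bodies with arbitrary contrast.} Suppose that $O_1\supset O_2\supset\dots\supset O_k$. A ray leaving $\partial O_j$ on its outer side cannot meet the convex body $O_j$ again before it reaches the next outer interface, and it crosses that interface. Thus every ray moves inwards through finitely many layers and then outwards to $\partial M$.

\emph{Any number of disjoint inclusions.} Suppose that the bodies are at Euclidean distance at least $d$ from one another and that $M$ has diameter $L$. Suppose also that the ratio of the speeds at each interface is at most $1+\epsilon$. By \eqref{eq:snell}, each contact changes the Euclidean direction by $O(\sqrt\epsilon)$. A piece of a ray of Euclidean length $2L$ has at most $2(2L/d+1)$ contacts with $\Sigma$. If $\epsilon$ is small, depending only on $L/d$, then the direction along such a piece makes an angle less than $\pi/3$ with the initial direction. The piece would then have displacement greater than $L$, so the ray must exit before completing it.

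In the second case with $k\ge2$, there is no convex foliation adapted to the interfaces. Indeed, suppose that a function on the background layer has no critical points, is constant on each $\partial O_j$, increases away from the inclusions, and has sublevel sets with strictly convex boundaries. On a shortest segment joining two inclusions it attains an interior maximum. At that point the segment is tangent to a level set and stays in the corresponding sublevel set, which contradicts strict convexity.

\end{document}
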